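# Existence, uniqueness and direction of bifurcating self-similar interfaces in the slow diffusion equation with strong absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar interface solutions of $h_t=(h^mh_x)_x-h^n$ have been predicted, by matched asymptotics and numerical shooting, to bifurcate from the stationary solution at $m=(2k-1)(1-n)$. We prove this for every $n<1$ and every $k\ge2$. A unique $C^1$ branch passes through each of these points, and there are no other bifurcation points in the range $m+n>1$. We compute the slope of every branch and show that it changes sign at exactly one exponent $n=n_k$, with $n_2=0$, $n_3=5/6$ and $n_k\to1$. The degenerate viscous-film case $m=3$, $n=0$ is resolved at the next order. As a consequence, we obtain pairs of solutions with the same nodal number below the bifurcation points.

## 1. Introduction

We study the interfaces of nonnegative solutions of
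$$h_t=(h^mh_x)_x-h^n,\qquad n<1,\quad m+n>1.\tag{1.1}$$
Diffusion pushes the edge of the support outwards and absorption pulls it back, so an interface may reverse. The case $m=3$, $n=0$ models an evaporating viscous film. Foster, Please, Fitt and Richardson [1] proposed describing the approach to a turning point at $x=t=0$ by
$$h=(-t)^{\frac1{1-n}}H(\xi),\qquad \xi=x(-t)^{-\beta},\qquad \beta:=\frac{m+1-n}{2(1-n)}>1 .$$
This leads to the boundary-value problem
$$(H^mH')'-\beta\xi H'=H^n-\frac{H}{1-n},\qquad \xi>\hat\xi,\tag{1.2}$$
$$H\to0,\quad H^mH'\to0\quad(\xi\downarrow\hat\xi),\qquad H\sim(\xi/A)^{\frac2{m+1-n}}\quad(\xi\to\infty),\tag{1.3}$$
with unknown $\hat\xi\in\mathbb R$ and $A>0$. We call a solution with $H>0$ and $H'>0$ a *profile*. Its interface advances if $\hat\xi>0$ and recedes if $\hat\xi<0$. The stationary solution of (1.1) gives the *primary branch*
$$H_Q=(\xi/A_Q)^{\frac2{m+1-n}},\qquad A_Q=\frac{\sqrt{2(m+1+n)}}{m+1-n},\qquad\hat\xi=0 .$$

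For $n=0$, Foster and Pelinovsky [2] constructed the local solutions at both ends and connected them numerically. Foster, Gysbers, King and Pelinovsky [3] reduced the linearization at $H_Q$ to Kummer's equation and identified the bifurcation points
$$m_k=(2k-1)(1-n),\qquad\text{that is,}\qquad\beta=k.$$
Their construction of the secondary branches is formal and is carried out for $n=0$, with explicit coefficients for $k\le4$. At $m=3$ their leading coefficient vanishes, and the next one is not computed. The point $m_1$ lies on the boundary of the range (1.1).

Here we give a rigorous theory for all $n<1$ and $k\ge2$. Write
$$\varepsilon=\frac A{A_Q}-1,\qquad\nu=\frac n{1-n}>-1,\qquad N=2k+2\nu,\qquad N^{\underline j}=N(N-1)\cdots(N-j+1).$$
With the Laguerre polynomial $L=L_k^{(k+2\nu)}(x)$, define
$$P_k=\frac1{\Gamma(2+2\nu)}\int_0^\infty x^{1+2\nu}e^{-x}(L')^2\big[(k+\nu-x)L+xL'\big]dx.\tag{1.4}$$

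**Theorem 1.1.** *Let $n<1$ and $m_*>1-n$.*

(a) *If $m_*$ is not one of the $m_k$, then $H_Q$ is the only profile with $(m,\varepsilon)$ near $(m_*,0)$.*

(b) *If $m_*=m_k$, there is a $C^1$ function $m(\varepsilon)$ with $m(0)=m_k$ such that, for $(m,\varepsilon)$ near $(m_k,0)$ and $\varepsilon\ne0$, a profile exists if and only if $m=m(\varepsilon)$. This profile is unique and crosses $H_Q$ exactly $k$ times. Its interface position $\hat\xi(\varepsilon)$ is $C^1$, and*
$$\hat\xi'(0)=(-1)^kA_Q\Big(\frac{2(1-n)}N\Big)^kN^{\underline k},\qquad m'(0)=(-1)^{k+1}\frac{2(1-n)\,k!\,(k-1)!}{N^{\underline{2k-1}}}\,P_k .\tag{1.5}$$

**Theorem 1.2.** *For each $k\ge2$ there is $n_k\in[0,1)$ such that $P_k>0$ for $n<n_k$, $P_k=0$ for $n=n_k$, and $P_k<0$ for $n>n_k$. Moreover,*
$$n_2=0,\qquad n_3=\frac56,\qquad n_k\ge\frac{k+1}{k+7}\quad(k\ge3).$$
*For $k=2$ and $n=0$, the branch satisfies*
$$3-m=\tfrac{64}9\,\hat\xi^2+o(\hat\xi^2).\tag{1.6}$$

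Thus the advancing half of the $k$th branch lies in $m<m_k$ when $n<n_k$, and in $m>m_k$ when $n>n_k$. This local information also produces solutions away from the primary branch. We say that a profile is of *class $k$* if $A>A_Q$ and it crosses $H_Q$ exactly $k$ times.

**Theorem 1.3.** *Let $k\ge2$. Suppose that $k$ is even and $n<n_k$, or $k$ is odd and $n>n_k$, or $(k,n)=(2,0)$. Then there are at least two profiles of class $k$ for every $m$ slightly less than $m_k$, and at least one for $m=m_k$. For every $n<1$, there is at least one for each $m>m_k$. Profiles of class $k$ satisfy $(-1)^k\hat\xi>0$.*

The last step in the proof of Theorem 1.1 is the argument of Crandall and Rabinowitz [4]. The difficulty lies before it, because the interface has different singularities for $\hat\xi>0$, $\hat\xi=0$ and $\hat\xi<0$. We handle all three with one estimate, using $H$ as the independent variable.

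The closest precedent for Theorem 1.2 is due to Poláčik and Quittner [5, Proposition 5.1], who proved the positivity of a related cubic Laguerre integral in their study of self-similar solutions of the semilinear heat equation. The integral (1.4) changes sign and needs a different argument. Generating functions for such integrals are classical [6]. Theorem 1.3 uses shooting with a zero count, as in [7].

Section 2 recalls Kummer's equation, and §3 sets up the linearization. Section 4 proves Theorem 1.1 and (1.6). Section 5 completes the proof of Theorem 1.2, §6 proves Theorem 1.3, and §7 interprets the results.

## 2. Kummer's differential equation

For $b>0$, the equation $xu''+(b-x)u'+\beta u=0$ has the regular solution $M(x;-\beta,b)$, equal to $1$ at $x=0$, and the solution $U(x;-\beta,b)\sim x^\beta$ as $x\to\infty$. Solutions independent of $U$ grow exponentially. We use the following facts [8, Chapters 13 and 18]:
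$$M'U-MU'=\frac{\Gamma(b)}{\Gamma(-\beta)}x^{-b}e^x,\tag{2.1}$$
$$U=(-1)^k\frac{\Gamma(b+k)}{\Gamma(b)}M=(-1)^kk!\,L_k^{(b-1)}\qquad\text{if }\beta=k,\tag{2.2}$$
$$\int_0^\infty x^{b-1}e^{-x}\big(L_k^{(b-1)}\big)^2dx=\frac{\Gamma(k+b)}{k!},\qquad\sum_{j\ge0}L_j^{(N-j)}(x)t^j=(1+t)^Ne^{-xt}.\tag{2.3}$$

If $\beta>k$, then $U'$ has at least $k$ simple positive zeros. Indeed, $u=U'$ solves
$$(x^{b+1}e^{-x}u')'+(\beta-1)x^be^{-x}u=0,$$
and $L_{k-1}^{(b)}$ solves the same equation with $k$ in place of $\beta$. Sturm comparison gives a zero of $u$ in each of the $k$ nodal intervals of this polynomial. It applies to the two end intervals because the polynomial is the principal solution at $0$ and at $\infty$.

## 3. Linearization about the exact solution

Fix $n<1$ and use $\beta$ as the parameter. Put $\mu=\beta+\nu>0$ and $b=1+\beta+2\nu>0$. Define $z$, $f(z)$ and $w(z)>0$ by
$$z=\frac{H^{1-n}}{1-n},\qquad\xi=A_QH^{\frac{m+1-n}2}f,\qquad H^mH'=\sqrt{\frac2{m+1+n}}\,H^{\frac{m+1+n}2}w .$$
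For the flux $j=H^mH'$, equation (1.2) reads $d\xi/dH=H^m/j$, $dj/dH=\beta\xi+(1-z)H^{m+n}/j$. Hence
$$zf'=\beta\Big(\frac1w-f\Big),\qquad zw'=\mu\Big(\frac{1-z}w-w+zf\Big).\tag{3.1}$$
The primary branch is $f=w=1$. We measure deviations from it by
$$Y=z^\beta(f-1),\qquad V=z^{\beta-1}(w-1),\qquad W=z^{\beta-1}(w^{-1}-1)=-V/w,$$
which satisfy
$$Y'=\beta W,\qquad zV'=-(\nu+1)V+\mu\big[(1-z)W+Y\big].\tag{3.2}$$
Profiles correspond exactly to solutions on $(0,\infty)$ with
$$Y\to\sigma:=\frac{\hat\xi}{A_Q(1-n)^\beta},\quad z^{\nu+1}V\to0\quad(z\to0),\qquad f\to a:=1+\varepsilon\quad(z\to\infty).\tag{3.3}$$
Crossings with $H_Q$ are the zeros of $Y$.

With $R:=V+W=-z^{1-\beta}VW$, system (3.2) becomes
$$Y'=\beta(R-V),\qquad zV'=(\mu z-b)V+\mu Y+\mu(1-z)R.\tag{3.4}$$
Dropping the quadratic term $R$ gives Kummer's equation for $Y$ in the variable $\mu z$, with $V=-Y'/\beta$. From now on, $M$ and $U$ denote $M(\mu z;-\beta,b)$ and $U(\mu z;-\beta,b)$ as functions of $z$.

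If $zL''+(b-\mu z)L'+\kappa\mu L=0$, differentiation using (3.4) gives the exact identity
$$\big[z^be^{-\mu z}(\beta LV+L'Y)\big]'=\mu(\beta-\kappa)z^{b-1}e^{-\mu z}LY-\beta z^{1+2\nu}e^{-\mu z}VW\,K_L,\tag{3.5}$$
where $K_L:=\mu(1-z)L+zL'$.

## 4. Two-scale construction of the bifurcating solutions

### 4.1. Inner scale

Let $\beta$ range over a compact interval $\mathcal K\subset(1,\infty)$. Put
$$s=(\beta-1)\log z,\qquad p=\frac{\nu+1}{\beta-1}>0,\qquad\gamma=\frac1{\max\mathcal K}.$$
With a dot for $d/ds$, system (3.2) reads
$$\dot V=-pV+(1+p)\big[(1-z)W+Y\big],\qquad\dot Y=\frac\beta{\beta-1}zW,\qquad W=-\frac V{1+e^{-s}V}.\tag{4.1}$$
The nonlinearity $W$ no longer depends on $\beta$. Also, $z+|\partial_\beta z|\le Ce^{\gamma s}$ for $s\le0$.

The following estimate is uniform in the coefficient $c$. It therefore covers both $w\to0$ and $w\to\infty$ at the interface.

**Lemma 4.1.** *There are $C>0$ and $s_0<0$, depending only on $\mathcal K$ and $\nu$, with the following property. Let $-\infty\le s_1<s_2\le s_0$, let $c\ge0$ be continuous, and suppose that on $(s_1,s_2]$*
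$$\dot v=-pv+(1+p)\big[y-(1-z)cv\big]+g_1,\qquad\dot y=-\frac\beta{\beta-1}zcv+g_2,\tag{4.2}$$
*where $|g_1|+e^{-\gamma s}|g_2|\le G$. Suppose that $y\to y_1$ as $s\downarrow s_1$. If $s_1$ is finite, let $v\to v_1$. Otherwise let $e^{ps}v\to0$ and put $v_1=0$. Then, with $E=|v_1|+|y_1|+G$,*
$$|v(s)|+\int_{\max(s-1,s_1)}^sc|v|\le CE,\qquad|y(s)-y_1|\le\tfrac13e^{\gamma(s-s_0)}E .$$

*Proof.* Take $s_0$ so that $z\le\frac12$ for $s\le s_0$, and put $T=|v_1|+\sup|y|+G<\infty$. Almost everywhere,
$$\frac d{ds}|v|+p|v|+\frac12c|v|\le(1+p)\sup|y|+G .$$
Multiplying by $e^{ps}$ and integrating gives
$$|v(s)|+\frac12\int_{s_1}^se^{-p(s-r)}c|v|\,dr\le CT .$$
Summing the second equation of (4.2) over unit intervals now yields $|y-y_1|\le C_1e^{\gamma s}T$. Decrease $s_0$ so that $C_1e^{\gamma s_0}\le\frac14$. Then $T\le E+T/4$, and both estimates follow. ∎

Every solution of (4.1) satisfies (4.2) with $c=1/w$ and $G=0$. Suppose it is nontrivial and $V(s_1)=0$ for some $s_1<s_0$. Then $Y(s_1)\ne0$, and $Y$ keeps its sign on $[s_1,s_0]$. By the first equation, $V$ has that sign on $(s_1,s_0]$. Consequently,
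$$\text{for a nontrivial solution, }V\text{ has at most one zero in }s\le s_0.\tag{4.3}$$

**Proposition 4.2.** *For $\sigma\in\mathbb R$ and $\beta\in\mathcal K$, exactly one solution on $(-\infty,s_0]$ satisfies the conditions (3.3) at $z=0$. It obeys*
$$|Y|+|V|+|W|\le C|\sigma|,\qquad|Y-\sigma|\le|\sigma|/3,\qquad\sigma V>0\ \text{ if }\sigma\ne0 .$$
*It is a $C^1$ function of $(s,\sigma,\beta)$, and*
$$|\partial_\sigma(Y,V)|+\int_{s-1}^s|\partial_\sigma W|\le C,\qquad|\partial_\beta(Y,V)|+\int_{s-1}^s|\partial_\beta W|\le C|\sigma|.\tag{4.4}$$
*At $\sigma=0$ we have $\partial_\sigma(Y,V)=(M,-M'/\beta)$.*

*Proof.* Solve (4.1) with $(Y,V)=(\sigma,0)$ at $s=-j$. While $w>0$, Lemma 4.1 gives $|V|\le C|\sigma|$ and $|Y-\sigma|\le\frac13e^{\gamma(s-s_0)}|\sigma|$. Furthermore,
$$\dot w=(1+p)\Big[\frac{1-z}w-w+z+e^{-s}Y\Big].$$
On the curve $w=\underline w:=e^s/[4(e^s+|\sigma|)]$, the right side is at least $1$, whereas $\dot{\underline w}\le\frac14$. Thus $w\ge\underline w$, and the solution reaches $s_0$.

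Where $w\ge1$ we have $|W|\le|V|$. Where $w<1$ we have $|W|\le\min(e^s,C|\sigma|)/\underline w\le C|\sigma|$. Letting $j\to\infty$ along a subsequence proves existence, with the stated bounds and $\sigma V\ge0$. The last inequality is strict for $\sigma\ne0$, because zeros of $V$ are simple.

For two solutions, $W-\tilde W=-(V-\tilde V)/(w\tilde w)$. Their difference therefore solves (4.2) with $c=1/(w\tilde w)$. Here $G=0$ if the values of $\beta$ agree, and $G\le C|\sigma||\beta-\tilde\beta|$ if the values of $\sigma$ agree. Lemma 4.1 gives uniqueness and the bounds (4.4) for difference quotients.

These quotients are equicontinuous on compact intervals, and their $Y$-components converge uniformly as $s\to-\infty$. Any limit of them is a bounded solution of the variational equation with the prescribed value of $y_1$. Such a solution is unique by Lemma 4.1, so the derivatives exist. The same compactness argument proves that they are continuous. At $\sigma=0$ the variational equation is (3.4) with $R=0$, and uniqueness identifies its solution. ∎

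For small $\sigma$, the solution, its smoothness and the upper bounds by $C$ and $C|\sigma|$ extend to $s\le0$, that is, to $z\le1$.

### 4.2. Outer scale

The centre manifold argument below follows the approach of [2], with the parameter included.

**Proposition 4.3.** *For $a>0$ and $\beta>1$, system (3.1) has exactly one solution near $z=\infty$ with $f\to a$. Locally in $(a,\beta)$, the pair $(f,w)$ is a $C^3$ function of $(1/z,a,\beta)$ up to $1/z=0$, and*
$$fw=1-(1-a^{-2})z^{-1}+O(z^{-2}).\tag{4.5}$$
*At $a=1$ we have $\partial_a(Y,V)=\mu^{-\beta}(U,-U'/\beta)$.*

*Proof.* With $\zeta=1/z$, consider the autonomous system
$$\zeta'=-\zeta^2,\qquad\beta'=0,\qquad f'=\beta\zeta(w^{-1}-f),\qquad w'=\mu\big[f-w^{-1}+\zeta(w^{-1}-w)\big].$$
First, $f\to a$ forces $w\to1/a$. Indeed, fix a small $\delta>0$. If $w<1/a-\delta$ at a large $z$, then $w$ reaches zero at a finite $z$. If $w>1/a+\delta$ at a large $z$, this inequality persists, and then $zf'$ is bounded above by a negative constant. Both cases are impossible.

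The equilibrium $(\zeta,f,w)=(0,a,1/a)$ has eigenvalues $0,0,0$ and $\mu a^2>0$. By the centre manifold theorem [9], there is a locally invariant $C^4$ graph $w=\Theta(\zeta,f,\beta)$ containing every orbit that stays nearby for all positive times. In particular, $\Theta(0,f,\beta)=1/f$. On this graph,
$$\frac{df}{d\zeta}=\beta\,\frac{f-1/\Theta}\zeta,$$
and the right side is $C^3$ up to $\zeta=0$. Solving with $f=a$ at $\zeta=0$ gives existence, uniqueness and smoothness.

Since $w'=O(\zeta^2)$, the equation for $w$ gives (4.5). Finally, at $a=1$ the function $\partial_aY$ solves Kummer's equation and is asymptotic to $z^\beta$. ∎

### 4.3. Matching conditions

*Proof of Theorem 1.1.* If a profile has small $\varepsilon$, it is close to the primary branch for $s\ge s_0$. Since $|Y(s_0)|\ge\frac23|\sigma|$, the value of $\sigma$ is also small. It therefore suffices to match the small inner and outer solutions at $z=1$.

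At $z=1$ we use linear coordinates $(\lambda,\Omega)$ on the $(Y,V)$-plane. Here
$$\Omega=e^{-\mu}(\beta MV+M'Y),$$
and $\lambda$ is the coefficient of the orthogonal projection on the vector $(M,-M'/\beta)$. This vector has coordinates $(1,0)$.

*The inner curve.* Integrating (3.5) with $L=M$ and $\kappa=\beta$ gives
$$\Omega(\sigma,\beta)=\int_{-\infty}^0g(s,\beta)\,VW\,ds,\qquad g=-\frac\beta{\beta-1}e^{2ps-\mu z}K_M .$$
Both $g$ and $\partial_\beta g$ decay exponentially as $s\to-\infty$, uniformly in $\beta\in\mathcal K$. By (4.4) we may differentiate under the integral, and the tails of the resulting integrals are uniformly small. Proposition 4.2 then gives, uniformly in $\beta$,
$$\Omega=\Omega_2(\beta)\sigma^2+o(\sigma^2),\qquad\partial_\sigma\Omega=2\Omega_2(\beta)\sigma+o(\sigma),\qquad\partial_\beta\Omega=O(\sigma^2),\tag{4.6}$$
with $\Omega_2$ continuous.

Moreover, $\partial_\sigma\lambda=1$ at $\sigma=0$, and $\partial_\beta\lambda=O(\sigma)$. We may thus use $\lambda$ in place of $\sigma$, and (4.6) remains valid. It follows that the inner solutions form a graph
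$$\Omega=\lambda\Psi_0(\lambda,\beta),\qquad\Psi_0\in C^1,\quad\Psi_0(0,\beta)=0 .$$

*The outer curve.* By Proposition 4.3 and (2.1), the outer solutions satisfy
$$\partial_\varepsilon\Omega\big|_{\varepsilon=0}=\mu^{1-b-\beta}\frac{\Gamma(b)}{\Gamma(-\beta)} .$$
If $\beta$ is not an integer, the two curves are transversal at the origin. This proves (a).

At $\beta=k$ this derivative has a simple zero. By (2.2),
$$\partial_\varepsilon\lambda=(-\mu)^{-k}N^{\underline k}\ne0\qquad\text{at }(\varepsilon,\beta)=(0,k),\tag{4.7}$$
where now $\mu=N/2$. Hence the outer solutions form a graph $\Omega=\lambda\Psi_\infty(\lambda,\beta)$, with $\Psi_\infty\in C^2$, $\Psi_\infty(0,k)=0$ and $\partial_\beta\Psi_\infty(0,k)\ne0$.

Nontrivial profiles solve $\Psi_0=\Psi_\infty$. The implicit function theorem gives a unique $C^1$ curve $\beta(\lambda)$. Along it, $\sigma$ and $\varepsilon$ are $C^1$ with nonzero derivatives at $\lambda=0$, and (4.7) gives the formula for $\hat\xi'(0)$.

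On this curve, $Y/\sigma\to L_k^{(k+2\nu)}(\mu z)/\binom Nk$ in $C^1_{\rm loc}(0,\infty)$ as $\sigma\to0$. There are no zeros of $Y$ for $s\le s_0$. There are none for large $z$, because $(f-1)/\varepsilon\to1$ as $(1/z,\varepsilon)\to(0,0)$. So $Y$ has exactly $k$ zeros.

*The slope.* Integrate (3.5) over $(0,\infty)$ with $L=L_k^{(b-1)}(\mu z)$ and $\kappa=k$, keeping the actual value of $\beta$ in $b$ and $\mu$:
$$\mu(\beta-k)\int_0^\infty z^{b-1}e^{-\mu z}LY\,dz=\beta\int_0^\infty z^{1+2\nu}e^{-\mu z}VWK_L\,dz.\tag{4.8}$$
We have $|Y|+|V|+|W|\le C|\sigma|(1+z)^\beta$. Also,
$$\sigma^{-1}(Y,V,W)\to\binom Nk^{-1}(L,-L'/k,L'/k)\qquad\text{as }\sigma\to0 .$$
Divide (4.8) by $\sigma^2$ and apply dominated convergence and (2.3). The result is
$$\frac{d\beta}{d\sigma}\Big|_{\sigma=0}=-\frac{\mu^k(k-1)!\,\Gamma(2+2\nu)}{\binom Nk\Gamma(N+1)}\,P_k .$$
Since $\Gamma(N+1)/\Gamma(2+2\nu)=N^{\underline{2k-1}}$ and $m=(2\beta-1)(1-n)$, this formula and (4.7) prove (1.5). ∎

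### 4.4. Behaviour local to $m=3$, $n=0$

Here $\mu=\beta$ and $b=\beta+1$. At $\beta=2$, put
$$Y_1=M=1-\tfrac43z+\tfrac13z^2,\qquad V_1=\tfrac13(2-z).$$
Then $L=6Y_1$ and $K_L=3L_3^{(1)}(2z)$. The latter is orthogonal to all quadratic polynomials for the weight $ze^{-2z}$, and $\int_0^\infty e^{-2z}K_L\,dz=\frac32$. In particular $P_2=0$. With $\alpha=3\varepsilon$, Theorem 1.1 gives $\sigma\sim\alpha$ and $\beta-2=o(\alpha)$.

By Proposition 4.3, for each $\delta>0$,
$$(Y,V)=\alpha(Y_1,V_1)+\alpha^2(Y_2,V_2)+o(\alpha^2)z^3\qquad\text{uniformly on }[\delta,\infty).$$
The pair $(Y_2,V_2)$ grows at most algebraically and solves (3.4) with $\beta=2$ and $R=V_1^2/z$. Substitution shows that, for some constant $c$,
$$Y_2=-\frac7{18}+\frac29z+cY_1,\qquad V_2=\frac{(1-z)(4-z)}{9z}+cV_1 .$$

We also need a bound on $(0,\frac12]$, where $M$ is bounded below by a positive constant. Integrating (3.5) with $L=M$ gives $\beta MV+M'Y=O(\alpha^2z^{1-\beta})$. Hence
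$$M^2(Y/M)'=\beta MR-(\beta MV+M'Y)=O(\alpha^2z^{1-\beta}).$$
Since $Y/M=\alpha+O(\alpha^2)$ at $z=\frac12$, it follows that $V-\alpha V_1=O(\alpha^2z^{1-\beta})$ on $(0,\frac12]$.

Now $-VW=V^2+z^{1-\beta}V^2W$. The quotient $\alpha^{-3}(-VW-\alpha^2V_1^2)$ is therefore $O(z^{1-\beta})$ near zero and polynomially bounded at infinity. Its pointwise limit is
$$2V_1V_2-\frac{V_1^3}z=\frac{(2-z)(4-6z+z^2)}{27z}+2cV_1^2=\frac8{27z}+\text{a quadratic polynomial}.$$
In (4.8), the term $\alpha^2V_1^2$ contributes $O(\alpha^2|\beta-2|)$ by orthogonality. Also, $\int_0^\infty z^2e^{-2z}LY_1\,dz=\frac14$. Dominated convergence gives
$$\alpha(\beta-2)\Big(\frac14+o(1)\Big)=-\alpha^3\Big(\frac8{27}\cdot\frac32+o(1)\Big).$$
Thus $\beta-2\sim-\frac{16}9\alpha^2$. Since $m-3=2(\beta-2)$ and $\hat\xi\sim\alpha/\sqrt2$, this proves (1.6).

## 5. Direction of the bifurcations

### 5.1. A finite expansion of $P_k$

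Put $c_j=L_j^{(N-j)}$ and $d=2k-2$. The generating function in (2.3) gives
$$c_k'=-c_{k-1},\qquad(k+\nu-x)c_k+xc_k'=(k+1)c_{k+1}-\nu c_k .$$
Therefore
$$P_k=(k+1)\mathcal A-\nu\mathcal B,\tag{5.1}$$
where $\mathcal A$ and $\mathcal B$ are the coefficients of $t_1^{k-1}t_2^{k-1}t_3^{k+1}$ and $t_1^{k-1}t_2^{k-1}t_3^k$, respectively, in
$$\frac{\prod_{i=1}^3(1+t_i)^N}{(1+e_1)^{2+2\nu}}=\sum_{j\ge0}\binom Nj(e_2+e_3)^j(1+e_1)^{d-j}.$$
Here $e_1,e_2,e_3$ are the elementary symmetric functions of $t_1,t_2,t_3$, and we used $2+2\nu=N-d$. Terms with $j>d$ have degree greater than $3k-1$ and do not contribute.

For $j\le d$, homogenize with a fourth variable $t_0$. The product $(e_2+e_3)^j(1+e_1)^{d-j}$ becomes
$$(t_0t_1t_2t_3)^j\Big(\sum_{i=0}^3t_i^{-1}\Big)^j\Big(\sum_{i=0}^3t_i\Big)^{d-j}.$$
Its coefficients can be read off from the product of four copies of $e^{y(t+1/t)}=\sum_lI_l(2y)t^l$, where $I_l=I_{-l}$ is the modified Bessel function. Writing $j=k+l$, we obtain
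$$\mathcal A=\sum_l\omega_l\,\chi(l-1,l+1),\qquad\mathcal B=\sum_l\omega_l\,\chi(l,l+1),\qquad\omega_l=N^{\underline{k+l}}\,(k-2-l)!.\tag{5.2}$$
Here $-k\le l\le k-2$, and $\chi(i,l)$ is the coefficient of $y^d$ in $I_i(2y)^2I_l(2y)^2$. The product formula for Bessel functions [8, §10.31] gives
$$\chi(i,l)=\sum_{r+q=k-1}u_r(i)u_q(l),\qquad u_q(l)=\binom{2q}q\frac1{(q-l)!\,(q+l)!},$$
with $u_q(l)=0$ for $q<|l|$.

The function $\chi$ is symmetric and even in each argument. It is positive if $|i|+|l|\le k-1$ and zero otherwise. Since $N>d$, the weights $\omega_l$ are positive and increase with $l$.

For small $k$, formula (5.2) gives
$$P_2=-\nu N^2,\qquad P_3=N^2(N-1)(5-\nu),\qquad P_4\big|_{\nu=0}=62720 .$$
Thus $n_2=0$ and $n_3=5/6$. For $n=0$, formula (1.5) yields
$$5-m\sim\frac{27\sqrt3}4\hat\xi,\qquad 7-m\sim\frac{2048}{15}\hat\xi,$$
in agreement with the formal results of [3].

### 5.2. A monotonicity property

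From now on $k\ge3$. Put $\rho(i,l)=\chi(i,l+1)/\chi(i,l)$ wherever $\chi(i,l)>0$.

**Lemma 5.1.** *The sequence $\phi_l=\rho(l-1,l)/(k-1-l)$ is nonincreasing on the integers $1-k/2\le l\le k/2$.*

*Proof.* *Step 1: $\rho(i,l)/(k-1-l)$ is nonincreasing in $l$.* With $X=\zeta+2+\zeta^{-1}$,
$$\sum_l\chi(i,l)\zeta^l=\sum_qu_{k-1-q}(i)\frac{X^q}{(q!)^2}.\tag{5.3}$$
The function $\Phi(x)=\sum_ru_r(i)x^r=I_i(2\sqrt x)^2$ is a locally uniform limit of polynomials with only real zeros. We use two classical theorems [10]. For such a $\Phi$, the operator $\Phi(d/dX)$ preserves the class of polynomials with only real zeros (Hermite–Poulain). So does the map $X^q\mapsto X^q/q!$ (Laguerre).

Applying these two maps in turn to $X^{k-1}/(k-1)!$ gives the right side of (5.3). Its zeros in $X$ are therefore real, and they are nonpositive because its coefficients are nonnegative. Hence $\zeta^{k-1}\sum_l\chi(i,l)\zeta^l$ has only real zeros.

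By Newton's inequalities, $\chi(i,l)/\binom{2k-2}{k-1+l}$ is log-concave in $l$. This says that $\rho(i,l)(k+l)/(k-1-l)$ is nonincreasing, which proves the claim.

*Step 2: dependence on $i$.* For $i,l\ge0$, consider the weights $u_r(i)u_q(l)$ on $r+q=k-1$. The ratio
$$\frac{u_q(l+1)}{u_q(l)}=\frac{q-l}{q+l+1}$$
increases with $q$, while $u_r(i+1)/u_r(i)$ decreases with $q$. Chebyshev's sum inequality gives
$$\chi(i+1,l+1)\chi(i,l)\le\chi(i+1,l)\chi(i,l+1).$$
Thus $\rho(i,l)$ is nonincreasing in $|i|$ for $l\ge0$. By evenness, it is nondecreasing in $|i|$ for $l\le-1$.

*Step 3.* For $l\ge1$, the two steps give
$$\phi_{l+1}\le\frac{\rho(l-1,l+1)}{k-2-l}\le\phi_l .$$
For $l\le-1$, they give
$$\phi_{l+1}\le\frac{\rho(l,l)}{k-1-l}\le\phi_l .$$
Finally, the coefficient of $y^{2q}$ in $I_0(2y)I_2(2y)$ is $\frac q{q+1}u_q(1)$. Squaring gives $\chi(0,2)\le\frac{k-2}{k-1}\chi(1,1)$, which is the inequality $\phi_1\le\phi_0$. ∎

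### 5.3. Proof of Theorem 1.2

It remains to treat $k\ge3$. Then $\mathcal A,\mathcal B>0$, so $P_k>0$ for $\nu\le0$ by (5.1). For $\nu>0$, define
$$\mathcal C=\sum_l\omega_l(k-1-l)\chi(l-1,l).$$
Since $(k-1-l)\omega_l=(N-k-l+1)\omega_{l-1}$, we have $\mathcal C=(2\nu+k-\bar l)\mathcal B$. Here $\bar l<k$ is the mean of $l$ for the weights $\omega_l\chi(l,l+1)$. Thus
$$\frac{\mathcal A}{\nu\mathcal B}=\frac{\mathcal A}{\mathcal C}\Big(2+\frac{k-\bar l}\nu\Big).\tag{5.4}$$

For $l'>l$, the ratio $\omega_{l'}/\omega_l$ increases with $\nu$. Therefore $\bar l$ is nondecreasing in $\nu$. The ratio of the $l$th terms of $\mathcal A$ and $\mathcal C$ is $\phi_l$, so Lemma 5.1 shows in the same way that $\mathcal A/\mathcal C$ is nonincreasing. For odd $k$, the sum $\mathcal A$ has one extra term at the lowest index; it corresponds to $\phi_l=+\infty$ and preserves the ordering.

Hence (5.4) is strictly decreasing in $\nu$, and it tends to $+\infty$ as $\nu\downarrow0$. As $\nu\to\infty$, the largest index dominates and (5.4) tends to $2\phi_{\lfloor k/2\rfloor}$. For even $k$ this limit is zero. For $k=2l+1$,
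$$\chi(l-1,l+1)=\frac1{[(l-1)!\,(l+1)!]^2},\qquad\chi(l-1,l)=\frac{2/l+2/(l+1)}{[(l-1)!\,l!]^2},$$
so $\phi_l=1/[k(k+1)]$. In both cases the limit of $(k+1)\mathcal A/(\nu\mathcal B)$ is at most $2/k<1$. By (5.1), $P_k$ vanishes at exactly one $\nu_k>0$, where it changes from positive to negative. Set $n_k=\nu_k/(1+\nu_k)$.

For the lower bound, write
$$\mathcal B=\sum_{l\ge0}(\omega_l+\omega_{-l-1})\chi(l,l+1).$$
For $l\ge1$ we have $u_q(l)\le u_q(l-1)$, and so $\chi(l,l+1)\le\chi(l-1,l+1)$. For $l=0$ we use
$$u_q(0)\le2u_q(1)\quad(q\ge1),\qquad u_{k-1}(1)\le u_{k-2}(1)u_1(1),$$
which give $\chi(0,1)\le3\chi(1,1)$. Since $\omega_l$ increases with $l$, it follows that $\mathcal B\le6\mathcal A$. Therefore $\nu_k\ge(k+1)/6$, that is, $n_k\ge(k+1)/(k+7)$. ∎

## 6. Solutions away from the bifurcation points

For $\beta>1$ and $a>1$, continue the outer solution backwards to its maximal interval $(z_*,\infty)$, on which $w>0$. Let $Z(\beta,a)$ be the number of zeros of $V$ there. These zeros are simple, since $zV'=\mu Y\ne0$ at each of them. There are none near infinity, where $w\to1/a<1$.

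The functions $F=z^\beta f$ and $J=z^\mu w$ satisfy
$$F'=\frac{\beta z^{\beta+\mu-1}}J,\qquad J'=\mu\Big[\frac{(1-z)z^{2\mu-1}}J+z^\nu F\Big]=\frac\mu\beta z^\nu\big[(1-z)F'+\beta F\big].\tag{6.1}$$

**Lemma 6.1.** *The number $Z$ is finite. It is locally constant near any $(\beta,a)$ that does not give a profile. Near a profile with $Z=Z_0$, it takes only the values $Z_0$ and $Z_0+1$.*

*Proof.* Suppose first that $z_*>0$. We claim that the increasing function $F$ is bounded below. Assume instead that $F\to-\infty$ as $z\downarrow z_*$.

- If $z_*\ge1$, then $J'<0$ near $z_*$. So $F'$ is bounded there, a contradiction.
- If $z_*<1$, integrate the last expression in (6.1) over $(z,z_1)$. This gives $J(z)\le C(z_1)-[c-C(z_1-z_*)]\,|F(z)|$, with $c>0$ and $C$ independent of $z_1$ near $z_*$. Taking $z_1$ close to $z_*$ forces $J\to-\infty$, again a contradiction.

Thus $F$ and $J$ have finite limits at $z_*$, and the limit of $J$ is zero by maximality. In the original variables, $H$ reaches a point where $H>0$ and $H'=0$. There $H''\ne0$, since otherwise $H$ would be the constant solution of (1.2). This nondegenerate minimum persists under perturbation, and $w<1$ near it. So $Z$ is finite and locally constant.

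Now let $z_*=0$. By (4.3), $V$ has one sign near zero, so $Z$ is finite and $Y$ is monotone near zero.

If $V<0$ there, then $|V|<e^s$. Lemma 4.1, applied on $[s_1,s_0]$, gives $|Y(s_1)|\le|Y(s_0)|+\frac13(|Y(s_1)|+1)$. Hence $Y$ converges, and we have a profile.

If $V>0$ there, then $J>z^\mu$, and (6.1) shows that $F$ and $J$ converge at zero. If $J(0)=0$, we have a profile. If $J(0)>0$, the coefficients in (6.1) are integrable at zero, so nearby solutions also satisfy $J>z^\mu$ on a fixed interval $(0,z_1]$. Then $Z$ is locally constant.

Finally, for a profile all zeros of $V$ lie in $s>s_0$, by Proposition 4.2. They persist under perturbation, and (4.3) allows at most one more. ∎

**Lemma 6.2.** *Fix $\beta>1$. Then $Z\le1$ for large $a$. If $\beta>k$, then $Z\ge k$ for $a$ close to $1$.*

*Proof.* As $a\to1$, the quotient $V/(a-1)$ converges locally uniformly to a nonzero multiple of $U'$. The second assertion therefore follows from §2.

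For the first, the product $u=fw$ satisfies
$$zu'=\beta(1-u)-\mu u+\mu f^2\Big(z-\frac{z-1}u\Big).$$
Suppose that $z>1$ and $f^2>\max(1,\beta/\mu)$. Then $u'>0$ when $u=1$, and $u'<0$ when $u=(z-1)/(z+1)$. By (4.5), the inequalities
$$\frac{z-1}{z+1}<u<1$$
hold near infinity. They persist backwards as long as $z>1$ and the lower bound on $f$ holds. They imply $zf'/f\le2\beta/(z-1)$, and so $f\ge a(1-1/z)^{2\beta}$. Consequently, for fixed $\delta>0$ and large $a$, the solution exists on $[1+\delta,\infty)$. On this interval $w<1/f\to0$ uniformly as $a\to\infty$.

For $z<1+\delta$, as long as $F\ge0$, equation (6.1) gives
$$J(z)^2\le J(1+\delta)^2+2\mu\int_z^{1+\delta}(r-1)r^{2\mu-1}dr .$$
Choose $\delta$ small and then $a$ large. The right side is then at most $C\delta^2$, and it is negative at $z=1-2\delta$. Thus $w<1$ wherever $F\ge0$.

On the interval where $F<0$ we have $Y<0$. Every zero of $V$ there has $V'<0$, so there is at most one. ∎

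*Proof of Theorem 1.3.* Suppose that $Z(\beta,a_1)\ge k$, and let $a^*$ be the supremum of the values $a$ with $Z(\beta,a)\ge k$. It is finite by Lemma 6.2. By Lemma 6.1, $a^*>a_1$, and $a^*$ gives a profile with $Z=k-1$.

For this profile, $Y$ and $V$ both have the sign of $\sigma$ near zero, while $Y>0>V$ near infinity. By (3.2), the vector $(Y,V)$ crosses the axes only anticlockwise. So the zeros of $Y$ and $V$ alternate, beginning and ending with a zero of $Y$. The profile is therefore of class $k$. For any profile of class $k$, the $k$ sign changes of $Y$ give $(-1)^k\hat\xi>0$.

If $\beta>k$, Lemma 6.2 supplies $a_1$. This proves the assertion for $m>m_k$.

Under any of the three hypotheses of the theorem, Theorems 1.1 and 1.2 give $\beta(\varepsilon)<k$ for small $\varepsilon>0$. For small $\varepsilon_0,\delta>0$, the set
$$\{(\beta,1+\varepsilon):\ 0<\varepsilon<\varepsilon_0,\ \ \beta(\varepsilon)<\beta<k+\delta\}$$
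is connected, and it contains no profile by Theorem 1.1. So $Z$ is constant on it, and $Z\ge k$ by Lemma 6.2.

Fix $\varepsilon_1\in(0,\varepsilon_0)$. For $\beta(\varepsilon_1)<\beta\le k$, the argument above gives a profile of class $k$ with $\varepsilon>\varepsilon_1$. When $\beta<k$, the local branch gives a second one with $0<\varepsilon<\varepsilon_1$. ∎

## 7. Conclusions

The bifurcation points predicted in [3] are the only ones on the primary branch in the range (1.1), and each carries exactly one secondary branch. For $n\le0$ the direction is now known at all of them: the advancing profiles always emerge towards smaller $m$. For a fixed $n\in(0,1)$ this fails at $k=2$, but it holds for all but finitely many $k$.

To continue a solution past $t=0$, one needs a forward profile with the same $A$. According to [2, 3], its interface recedes when $A>A_Q$; we have neither reproved nor used this rule. With it, profiles of even class describe reversing interfaces, and those of odd class describe receding interfaces that pause. Theorem 1.3 then shows that reversal profiles are not unique for $n=0$ and $m$ slightly below $3$.

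We have not determined the order of contact at $n=n_k$ for $k\ge3$. Nor have we shown that the profiles of §6 lie on the continuations of the local branches, or studied their stability. The expansions given by (1.5) have remainder $o(\varepsilon)$, and we do not claim the quadratic remainders written formally in [3].
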